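\documentclass[preprint,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\begin{document}
\title{Long periods in cylindrical linear cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lower bounds are proved for the periods of linear cellular automata over
$\F_q$ on a ring of $N$ sites. Let $d$ be the multiplicative order of $q$
modulo the part of $N$ prime to $q$. For large $d$, every rule with at least
two terms has maximum period at least $d^{\,c\sqrt d}$, and almost every
initial state has a period this long. One can take $c=1/14$ for rule 90 and
$c=1/20$ for rule 150. The earlier bounds had the form $\exp(c\sqrt d)$ at
best. The same improvement is obtained for the order of Gauss periods in
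every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

A cellular automaton (CA) updates all sites of a lattice at once by a single
local rule \cite{Wolfram}. On a finite lattice every trajectory ends in a
cycle, and the length of that cycle is a basic measure of how complex the
motion is. For linear rules the problem is algebraic. Even so, the growth of
the period with the number of sites $N$ is poorly understood.

Martin, Odlyzko and Wolfram \cite{Martin} showed that, for odd $N$, the
periods of rule 90 on a ring divide $2^d-1$, where $d$ is the order of $2$
modulo $N$. Stevens, Rosensweig and Cerkanowicz \cite{Stevens} studied
periods through the eigenvalues of the transfer matrix. Tadaki \cite{Tadaki}
applied this analysis to the cylindrical rules 90 and 150, classified their
orbits, and tabulated the maximum period $\Pi_N$ for $N\le32$. Thomas,
Stevens and Lettieri \cite{Thomas} gave the minimal polynomial of rule 90 in
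closed form and related the two rules. These works express $\Pi_N$ as the
order of a polynomial, but do not show that this order is large.

The best lower bounds come from the theory of finite fields. The eigenvalues
$\zeta+\zeta^{-1}$ of rule 90, where $\zeta^N=1$, are Gauss periods. For a
prime $N$ with primitive root $2$, von zur Gathen and Shparlinski
\cite{Gathen} proved that their order is at least $\exp(c\sqrt N)$. The
constant was improved by Ahmadi, Shparlinski and Voloch \cite{Ahmadi} and by
Popovych \cite{Popovych}, whose bound is
\begin{equation}
\exp\left[\left(\pi/\sqrt3+o(1)\right)\sqrt N\right].
\label{old1}
\end{equation}
For general odd $N$, Breuer and Shparlinski \cite{Breuer} obtained the bound
\begin{equation}
\exp\left[\left(\log4+o(1)\right)d/\sqrt{2N}\right],
\label{old2}
\end{equation}
which has content only for $d>\sqrt{2N}$. They state it for Ducci sequences,
whose maximum period agrees with that of rule 90 up to a factor $N$. All
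these proofs count products of binomials whose degree is too small for them
to coincide at $\zeta$. Voloch \cite{Voloch} and Bernstein \cite{Bernstein}
used the polynomial $abc$ theorem to enlarge the admissible degree in such
arguments by a constant factor. Whether this gives better bounds for Gauss
periods was posed as a question in Ref.~\cite{Ahmadi}.

In the present paper the admissible degree is enlarged by a power of $d$.
For every $N$ with $d$ sufficiently large, the result is
\begin{equation}
\Pi_N\ge d^{\sqrt d/14}\quad\hbox{(rule 90)},\qquad
\Pi_N\ge d^{\sqrt d/20}\quad\hbox{(rule 150)}.
\label{main}
\end{equation}
Since $d\le N$, the logarithms of these bounds exceed those of
Eqs.~(\ref{old1}) and (\ref{old2}) by a factor of order at least $\log d$.
The statement for all linear rules over all finite fields is given in
Sec.~\ref{Model}. It is derived in Sec.~\ref{Eigen} from an inequality for
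rational functions, which is proved in Appendix~\ref{App}. Logarithms are
natural unless a base is shown.

\section{The models and their periods}\label{Model}

Let the sites $a_i$ take values in the field $\F_q$ of characteristic $p$.
A linear rule of radius $k$ is
\begin{equation}
a_i(t+1)=\sum_{j=-k}^{k}c_j\,a_{i+j}(t),\qquad c_j\in\F_q,
\end{equation}
with the periodic boundary conditions $a_{i+N}=a_i$. We write it as
$A(t+1)=UA(t)$, where $A$ is the vector of the $N$ site values. The
{\it period} of a state is the length of the cycle which its trajectory
reaches, and $\Pi_N$ is the largest period.

The rule is described by the Laurent polynomial
\begin{equation}
f(x)=\sum_{j=-k}^{k}c_jx^j .
\end{equation}
Let $F$ be an algebraic closure of $\F_q$, and let $\nu$ be the number of
distinct nonzero roots of $f$ in $F$. We assume that at least two of the
$c_j$ are nonzero, so that $1\le\nu\le2k$. This excludes only scalar
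multiples of translations, whose periods are at most $(q-1)N$. The main
examples have $q=2$:
\begin{align}
f&=x^{-1}+x,&\nu&=1&&\hbox{(rule 90)},\\
f&=x^{-1}+1+x,&\nu&=2&&\hbox{(rule 150)},\\
f&=1+x,&\nu&=1&&\hbox{(binary Ducci map)}.
\end{align}

Let $N'$ be the largest divisor of $N$ prime to $p$, and let $d$ be the order
of $q$ modulo $N'$. A primitive $N'$th root of unity $\zeta\in F$ has degree
$d$ over $\F_q$.

\begin{theorem}\label{Th1}
For each $k$ there is a number $d_0(k)$, independent of $q$, such that every
rule as above satisfies
\begin{equation}
\Pi_N\ge d^{\,\sqrt{d/\nu}\,/14}
\label{general}
\end{equation}
for all $N$ with $d\ge d_0(k)$. The fraction of the $q^N$ states whose period
is smaller than the right-hand side is at most $\sqrt d\,q^{-\sqrt d}$.
\end{theorem}

Equation (\ref{main}) follows because $14\sqrt2<20$. Since $q^d>N'$, only
finitely many values of $N'$ are left out for a given rule.

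The link between periods and eigenvalues is the following. For $\xi^N=1$ put
$\hat A(\xi)=\sum_{i=1}^Na_i\xi^{-i}$. One time step multiplies $\hat A(\xi)$
by the eigenvalue $f(\xi)$. If $A$ has period $\Pi$, then
\begin{equation}
f(\xi)^{\Pi}=1\qquad\hbox{whenever }f(\xi)\hat A(\xi)\ne0 .
\label{mode}
\end{equation}
The equation $\lambda^\Pi=1$ has at most $\Pi$ solutions in $F$. Hence $\Pi$
is at least the order of the multiplicative group generated by these
eigenvalues.

\section{Eigenvalue analysis}\label{Eigen}

Throughout this section $d$ is large in terms of $k$. Put
\begin{equation}
M=\left\lfloor\sqrt{(d/4-1)/\nu}\right\rfloor ,
\end{equation}
and let $\mathcal M$ consist of the first $M$ positive integers prime to $p$.
The $i$th of them is at most $2i-1$. Therefore
\begin{equation}
b<2M\le\sqrt d\quad(b\in\mathcal M),\qquad
\sum_{b\in\mathcal M}b\le M^2 .
\label{sizes}
\end{equation}
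The nonzero polynomial $x^{kb}f(x^b)$ has degree at most $2kb<d$, so it
vanishes at no conjugate of $\zeta$. Let $G$ be the multiplicative group
generated by the eigenvalues $f(\zeta^b)$ with $b\in\mathcal M$. We shall
prove
\begin{equation}
|G|\ge e^{-2M}M^{0.29M}\ge d^{\,\sqrt{d/\nu}\,/14}.
\label{group}
\end{equation}
The second inequality holds because
$M\log M=(1/4+o(1))\sqrt{d/\nu}\,\log d$ and $0.29/4>1/14$.

For an integer vector $\bv=(v_b)_{b\in\mathcal M}$ define
\begin{equation}
f_{\bv}(x)=\prod_{b\in\mathcal M}f(x^b)^{v_b}\in\F_q(x).
\end{equation}
Different vectors give different functions. To see this, write $f$ as a
monomial times $g(x)=1+cx^j+\cdots$, where $c\ne0$ and $j\ge1$. If
$f_{\bv}=1$, comparison of the leading terms at $x=0$ gives
$\prod_b g(x^b)^{v_b}=1$. For $v_b=p^sv'$ with $p\nmid v'$ one has
\begin{equation}
g(x^b)^{v_b}=1+v'c^{p^s}x^{jbp^s}+\cdots .
\end{equation}
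The exponents $jbp^s$ are different for different $b$, since $p\nmid b$.
The term with the smallest exponent cannot cancel, and so $\bv=0$.

A multiplicative relation among the eigenvalues thus gives a nonconstant
function $f_{\bv}$ which equals $1$ at the $d$ conjugates of $\zeta$. The
degree of a rational function is its number of poles, counted with
multiplicity and including infinity. A single relation has degree at least
$d$, and this fact alone leads to bounds of the form $\exp(c\sqrt d)$. The
next proposition gives much more when there are many relations with few
distinct zeros and poles.

\begin{proposition}\label{Prop}
There is an absolute constant $r_0$ with the following property. Let $S$ and
$Z$ be disjoint finite subsets of $F$ with $|S|=\rho$, $|Z|=d\ge1$ and
$\rho\le d$. Let $u_1,\ldots,u_r\in F(x)$, $r\ge r_0$, have all their finite
zeros and poles in $S$ and take the value $1$ at every point of $Z$. Suppose
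that the $2^r$ products
\begin{equation}
u_{\bn}=u_1^{n_1}\cdots u_r^{n_r},\qquad\bn\in\{0,1\}^r,
\end{equation}
are distinct and have degree at most $Bd$, where $B\ge1$. Then
\begin{equation}
B^{1+\rho/d}\ge e^{-9}\,\frac{r}{(\log r)^5}.
\label{key}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{App}. We apply the proposition to mutually
orthogonal relations, for which $B$ grows only like $\sqrt r$.

Suppose that $|G|<e^{-2M}M^{0.29M}$, and put
\begin{equation}
E=\lfloor M^{0.29}\rfloor,\qquad r=\lfloor M/\log M\rfloor .
\end{equation}
We construct nonzero, mutually orthogonal integer vectors
$\bv_1,\ldots,\bv_r$, with entries in $[-E,E]$, such that
$f_{\bv_i}(\zeta)=1$. Assume that $i$ of them have been chosen, where
$0\le i<r$. To each $\bv\in\{0,\ldots,E\}^M$ attach the data
\begin{equation}
\left(f_{\bv}(\zeta),\ \bv\cdot\bv_1,\ \ldots,\ \bv\cdot\bv_i\right).
\end{equation}
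Each scalar product takes at most $ME^2+1\le M^2$ values. The number of
possible data is therefore at most
\begin{equation}
|G|\,M^{2r}\le|G|\,e^{2M}<(E+1)^M .
\end{equation}
Two vectors have the same data, and their difference serves as $\bv_{i+1}$.

Take $u_i=f_{\bv_i}$, and let $Z$ be the set of conjugates of $\zeta$ over
$\F_q$. Then $u_i=1$ on $Z$. Let $S$ consist of $0$ and the finite zeros of
the functions $f(x^b)$, $b\in\mathcal M$. This set is disjoint from $Z$, and
Eq.~(\ref{sizes}) gives
\begin{equation}
\rho\le1+\nu M^2\le d/4 .
\end{equation}
The products $u_{\bn}$ are distinct because the $\bv_i$ are linearly
independent. By orthogonality, $\sum_in_i\bv_i$ has Euclidean length at most
$E\sqrt{rM}$, so the absolute values of its entries add up to at most
$EM\sqrt r$. Each $f(x^b)$ has degree at most $4kM$. Thus
\begin{equation}
\deg u_{\bn}\le4kM^2E\sqrt r\le kM^{0.79}\,d .
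\end{equation}
With $B=kM^{0.79}$, Eq.~(\ref{key}) implies
\begin{equation}
k^{5/4}M^{0.9875}\ge e^{-9}\,\frac{r}{(\log r)^5}.
\end{equation}
This is false for large $M$, since $r=\lfloor M/\log M\rfloor$. Equation
(\ref{group}) is proved.

Theorem~\ref{Th1} now follows from Eq.~(\ref{mode}). A state has period at
least $|G|$ unless $\hat A(\zeta^b)=0$ for some $b\in\mathcal M$. This never
happens for a state with a single nonzero site, which gives
Eq.~(\ref{general}). The map $A\mapsto\hat A(\zeta^b)$ is $\F_q$-linear and
onto $\F_q(\zeta^b)$, a field of degree at least $d/b\ge\sqrt d$. The
exceptional states therefore form a fraction at most
$Mq^{-\sqrt d}\le\sqrt d\,q^{-\sqrt d}$ of all states.

The same group controls the order of a single Gauss period.

\begin{theorem}\label{Th2}
Let $N\ne p$ be a prime such that $q$ and $-1$ generate the units modulo $N$,
and let $\zeta$ be a primitive $N$th root of unity. If $N$ exceeds an
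absolute constant, the multiplicative order of $\zeta+\zeta^{-1}$ is at least
$d^{\sqrt d/14}$ for even $q$, and at least $d^{\sqrt d/20}$ for odd $q$.
Here $d=N-1$ if $q$ is a primitive root modulo $N$, and $d=(N-1)/2$
otherwise.
\end{theorem}

For the proof take $f=x+x^{-1}$, which has $\nu=1$ for even $q$ and $\nu=2$
for odd $q$. Every $b\in\mathcal M$ is congruent to some $\pm q^i$ modulo
$N$, so $f(\zeta^b)=f(\zeta)^{q^i}$. Hence $f(\zeta)$ generates $G$, and
Eq.~(\ref{group}) applies.

Dirichlet boundaries $a_0=a_{N+1}=0$ are covered as well. For rules 90 and
150, let $\xi\ne1$ satisfy $\xi^{N+1}=1$. Then $a_i=\xi^i+\xi^{-i}$ is an
eigenvector over $F$ with eigenvalue $f(\xi)$. Some state has the minimal
polynomial of $U$ as its annihilator, and its period $\Pi$ satisfies
$\lambda^\Pi=1$ for every nonzero eigenvalue $\lambda$. By
Eq.~(\ref{group}), the bounds (\ref{main}) hold for these boundaries, with
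$d$ the order of $2$ modulo the odd part of $N+1$.

\section{Summary and Discussion}

The periods of cylindrical linear CA were bounded from below through the
group generated by the eigenvalues of the transfer matrix. The bound
$d^{\,c\sqrt d}$ holds for every rule with at least two terms and for almost
every initial state. No relation between $d$ and $N$ is required, and there
is no restriction on the characteristic.

For rule 90 and $N=3^j$ one has $d=2N/3$, so that $\Pi_N\ge N^{\sqrt N/18}$
for large $j$. Kurlberg and Pomerance \cite{Kurlberg} proved that
$d\ge\sqrt N$ for all odd $N$ outside a set of density zero. For these sizes,
once they are large, rule 90 has $\Pi_N\ge N^{N^{1/4}/28}$. The threshold
$d_0(k)$ is effective but very large, and the theorems say nothing about the
small sizes tabulated in Ref.~\cite{Tadaki}.

A wide gap remains between Eq.~(\ref{general}) and the upper bound
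$\Pi_N\le q^d-1$, which holds for $N$ prime to $p$. The proof of
Eq.~(\ref{group}) used only that the $M$ functions $f(x^b)$ are
multiplicatively independent, have degree $O(d/M)$, and have at most $d/4$
finite zeros and poles in all. Under these assumptions the form $M^{cM}$ is
best possible. Indeed, the $M=q$ polynomials $x-\alpha$ with $\alpha\in\F_q$,
evaluated at an element of degree $d=4q$, take their values in a field with
$M^{4M}$ elements. A higher order of growth would need further properties of
the eigenvalues.

\appendix
\section{Proof of the inequality for rational functions}\label{App}

We prove Proposition~\ref{Prop} by constructing a nonzero determinant in
$K=F(x)$ and comparing its zeros with its poles. This is the usual scheme of
the determinant method \cite{Bombieri}. Wronskians were used to bound the
common zeros of $u_1-1$ and $u_2-1$ by Corvaja and Zannier \cite{Corvaja}.
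The backward Taylor expansion (\ref{back}), together with monomials in
derivatives of bounded weight, is adapted from the hidden-derivative method
of Brakensiek {\it et al.}\ \cite{Brakensiek} for Reed--Solomon codes in
large characteristic (see also Ref.~\cite{Jeronimo}). Here the nonvanishing
of the determinant is proved in every characteristic. For this we compare
product functions with polynomials of low degree on the Boolean cube, in the
spirit of Smolensky \cite{Smolensky}.

Put $R=r/(\log r)^5$. We take $r$ large, and all implied constants are
absolute. We may assume $B\le R/2$, since otherwise Eq.~(\ref{key}) is clear.
Let $L=2^s$ be the largest power of two not exceeding $R/B$. Then $s\ge1$ and
\begin{equation}
R/2<LB\le R .
\label{LB}
\end{equation}

\subsection{Weights}

For a rational function $u=c\prod_\alpha(x-\alpha)^{\kappa_\alpha}$, define
$w_j\in K$ by
\begin{equation}
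T_u(z)=\frac{u(x+z)}{u(x)}
=\prod_\alpha\left(1+\frac{z}{x-\alpha}\right)^{\kappa_\alpha}
=\sum_{j\ge0}w_jz^j .
\label{T}
\end{equation}
The series $T_u$ is multiplicative in $u$, and $w_0=1$. Each $w_j$ is a
polynomial in the $1/(x-\alpha)$. It is therefore regular at infinity, and at
every finite point which is neither a zero nor a pole of $u$.

By taking $u=u_{\bn}$, we regard $u$ and the $w_j$ as functions on the cube
$\Omega=\{0,1\}^r$ with values in $K$. Linear algebra with such functions is
over $K$. For a partition $\mu=(\mu_1,\mu_2,\ldots)$ put
$w_\mu=w_{\mu_1}w_{\mu_2}\cdots$, and call $|\mu|=\mu_1+\mu_2+\cdots$ its
{\it weight}. The empty partition gives the function $1$. Let $V_j$ be the
span of the functions $w_\mu$ with $|\mu|\le j$. Then $V_j=0$ for $j<0$, and
$1\le\dim V_j\le2^r$ for $j\ge0$.

Choose an integer $W\ge0$ at which $e^{-W/R}\dim V_W$ is largest, and put
$H=\dim V_W$. For every integer $j$,
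\begin{equation}
\dim V_j\le He^{(j-W)/R}.
\label{growth}
\end{equation}
We use this in the following form. Suppose that a list of integers
$W_1\le\cdots\le W_m$ has at most $C\dim V_j$ entries not exceeding $j$, for
every $j$. Then $i\le CHe^{(W_i-W)/R}$ for each $i$. Taking logarithms and
using $\log m!\ge m\log m-m$, we obtain
\begin{equation}
\sum_{i=1}^m(W_i-W)\ge mR\left(\log\frac{m}{CH}-1\right).
\label{count}
\end{equation}

\subsection{A large subspace of low degree}

Every function on $\Omega$ is given by a unique multilinear polynomial in
$n_1,\ldots,n_r$. Call its degree the {\it cube degree}. The cube degree of a
product is at most the sum of those of the factors. We show that $V_W$ has a
subspace of dimension at least $H/2$ on which the cube degree is
$O(R\log^3R)$.

For $j\ge1$, let $j'$ be the largest divisor of $j$ prime to $p$. Let $y_j$
be the coefficient of $z^j$ in
\begin{equation}
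\prod_{\omega\in F,\ \omega^{j'}=1}T_u(\omega z).
\label{norm}
\end{equation}
(This change of variables is modeled on the $p$-typical decomposition of
Witt vectors.) Then $y_j$ equals $j'w_j$ plus an $F$-linear combination of
monomials of weight $j$ in $w_1,\ldots,w_{j-1}$. Since $j'\ne0$ in $F$, these
relations can be solved successively for the $w_j$. Hence each $V_j$ is also
spanned by the monomials $y_\mu=y_{\mu_1}y_{\mu_2}\cdots$ with $|\mu|\le j$.

The product (\ref{norm}) is a power series in $z^{j'}$, and it is
multiplicative in $u$. At $\bn\in\Omega$ it therefore has the form
\begin{equation}
\prod_{i=1}^r\left(1+n_i\psi_i(z^{j'})\right),
\end{equation}
where the $\psi_i$ are power series over $K$ without constant term. It
follows that $y_j$ has cube degree at most $j/j'$.

Put $Q=\lceil2R\log R\rceil$ and $\beta_j=\lfloor Q/j\rfloor+1$. Thus
$j\beta_j>Q$ for all $j$, and $j\beta_j=j$ for $j>Q$. Among the monomials
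$y_\mu$ of weight at most $W$, discard those divisible by some
$y_j^{\beta_j}$. They lie in $\sum_jy_j^{\beta_j}V_{W-j\beta_j}$. By
Eq.~(\ref{growth}), this space has dimension at most
\begin{equation}
H\Bigl(Qe^{-Q/R}+\sum_{j>Q}e^{-j/R}\Bigr)\le H(Q+R)e^{-Q/R}\le H/2 .
\end{equation}
Choose a maximal linearly independent set $\mathcal P$ among the remaining
monomials. Then
\begin{equation}
H/2\le|\mathcal P|\le H .
\label{half}
\end{equation}
Each $P\in\mathcal P$ is an $F$-linear combination of $w_\mu$ with
$|\mu|\le W$. The exponent of $y_j$ in $P$ is at most $Q/j$, so the cube
degree of $P$ is at most
\begin{equation}
\sum_{j\le Q}\frac Qj\cdot\frac j{j'}\le Q(1+\log_2Q)(1+\log Q).
\end{equation}
Here we used that each value of $j'$ occurs at most $1+\log_2Q$ times. Let
$D$ be the integer part of the right-hand side. Since $s\le\log_2R$, we have
$D+s(D+1)=O(R\log^4R)=O(r/\log r)$. In particular,
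\begin{equation}
D+s(D+1)\le r .
\label{room}
\end{equation}

\subsection{The determinant}

The functions $u^lP$, with $0\le l<L$ and $P\in\mathcal P$, are linearly
independent. To prove this, suppose that
\begin{equation}
\sum_{l=0}^{L-1}u^lP_l=0\quad\hbox{on }\Omega,
\label{dep}
\end{equation}
where each $P_l$ has cube degree at most $D$, and $P_{l_0}\ne0$. Write
$n^I=\prod_{i\in I}n_i$, and let $n^{I_0}$ be a monomial of largest degree
occurring in $P_{l_0}$. By Eq.~(\ref{room}), there are $D+1$ disjoint blocks
of $s$ indices each, all disjoint from $I_0$.

For such a block $J$, the function $u_J=\prod_{i\in J}u_i^{n_i}$ takes
$2^s=L$ distinct values on $\{0,1\}^J$. The Vandermonde matrix of these
values is invertible. Hence there is a linear functional $\phi_J$, acting on
functions of the variables in $J$, with
\begin{equation}
\phi_J(u_J^l)=\delta_{l,l_0}\qquad(0\le l<L).
\end{equation}
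Apply all $D+1$ functionals to Eq.~(\ref{dep}). Let $J^*$ be the set of
indices outside the blocks.

A term $u^ln^I$ with $l\ne l_0$ and $|I|\le D$ is sent to zero, because $I$
misses at least one block. A term $u^{l_0}n^I$ is sent to
$c_I\,u_{J^*}^{l_0}\,n^{I\cap J^*}$, where $c_I\in K$, and $c_I=1$ if
$I\subset J^*$. After division by $u_{J^*}^{l_0}$, we obtain a multilinear
polynomial which vanishes on $\{0,1\}^{J^*}$. Only terms with $I\supset I_0$
contribute to its coefficient of $n^{I_0}$. By the choice of $I_0$, the only
such term is $I=I_0$. This coefficient is therefore nonzero, which is a
contradiction.

Put $m=L|\mathcal P|$. By Eq.~(\ref{half}),
\begin{equation}
LH/2\le m\le LH .
\label{m}
\end{equation}
By the independence just proved, there is a set $\Omega'\subset\Omega$ of $m$
points such that
\begin{equation}
\Delta=\det\left[u_{\bn}^{\,l}P(\bn)\right]\ne0 .
\end{equation}
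The rows are indexed by $\bn\in\Omega'$ and the columns by the pairs $(l,P)$.

\subsection{Zeros of the determinant}

Let $\gamma\in Z$ and $\tau=x-\gamma$. All values of the $w_j$ lie in
$F[[\tau]]$. Substitute $z=-\tau$ in Eq.~(\ref{T}). Since
$u_{\bn}(\gamma)=1$ for every $\bn$,
\begin{equation}
\frac1u=1+\sum_{j\ge1}(-\tau)^jw_j .
\label{back}
\end{equation}
Raising this to the power $-l$ gives
$u^l=\sum_\mu c_{l\mu}\tau^{|\mu|}w_\mu$, with constants $c_{l\mu}\in F$
which do not depend on $\bn$. Each column of $\Delta$ is therefore a
$\tau$-adically convergent sum
\begin{equation}
u^lP=\sum_\mu C_\mu w_\mu,\qquad\ord_\gamma C_\mu\ge|\mu|-W,
\end{equation}
where the $C_\mu\in K$ depend on the column but not on $\bn$.

Expand $\Delta$ by multilinearity in the columns. Each term is a product of
$m$ coefficients $C_\mu$ and the determinant of the corresponding $m$
functions $w_\mu$. This determinant is regular at $\gamma$. It vanishes
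unless the $m$ functions are linearly independent, and in that case at most
$\dim V_j$ of them have weight at most $j$. Equations (\ref{count}), with
$C=1$, and (\ref{m}) give
\begin{equation}
\ord_\gamma\Delta\ge mR\left(\log\frac mH-1\right)\ge mR(\log L-2).
\label{zeros}
\end{equation}

\subsection{Poles of the determinant}

The poles of $\Delta$ lie in $S\cup\{\infty\}$. For a point $\alpha$ of this
set, write $\pi_\alpha(\bn)=\max(0,-\ord_\alpha u_{\bn})$. The $w_j$ are
regular at infinity, so
\begin{equation}
\ord_\infty\Delta\ge-L\sum_{\bn\in\Omega'}\pi_\infty(\bn).
\label{infinity}
\end{equation}

Now let $\alpha\in S$ and $\tau=x-\alpha$. Divide the rows into classes
$\Omega_\kappa$ according to the value $\kappa=\ord_\alpha u_{\bn}$, and put
$m_\kappa=|\Omega_\kappa|$. Only nonempty classes are considered. On
$\Omega_\kappa$ put $\tilde u=\tau^{-\kappa}u$, and let $\tilde w_j$ be the
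coefficients of $T_{\tilde u}$. The values of $\tilde u$ and $\tilde w_j$ are
regular at $\alpha$. From $T_u=(1+z/\tau)^\kappa T_{\tilde u}$ we obtain
\begin{equation}
w_j=\sum_{i=0}^j\binom{\kappa}{i}\tau^{-i}\tilde w_{j-i},\qquad
\tilde w_j=\sum_{i=0}^j\binom{-\kappa}{i}\tau^{-i}w_{j-i}.
\label{shift}
\end{equation}
By the first relation, each column restricted to $\Omega_\kappa$ has the form
\begin{equation}
u^lP=\tau^{\kappa l}\sum_{|\mu|\le W}C_\mu\,\tilde u^l\tilde w_\mu,\qquad
\ord_\alpha C_\mu\ge|\mu|-W,
\end{equation}
with $C_\mu\in K$ independent of $\bn\in\Omega_\kappa$. By the second
relation, the $\tilde w_\mu$ with $|\mu|\le j$ lie in the restriction of
$V_j$ to $\Omega_\kappa$. A linearly independent family of functions
$\tilde u^l\tilde w_\mu$ with $0\le l<L$ thus has at most $L\dim V_j$ members
with $|\mu|\le j$.

Take any $m_\kappa\times m_\kappa$ minor on the rows $\Omega_\kappa$, and
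expand it by multilinearity as before. By Eq.~(\ref{count}) with $C=L$, and
by $LH\le2m$, its order at $\alpha$ is at least
\begin{equation}
-L\sum_{\bn\in\Omega_\kappa}\pi_\alpha(\bn)
-m_\kappa R\left(\log\frac m{m_\kappa}+2\right).
\end{equation}
The Laplace expansion writes $\Delta$ as a signed sum of products of such
minors, one from each class. Therefore
\begin{equation}
\ord_\alpha\Delta\ge-L\sum_{\bn\in\Omega'}\pi_\alpha(\bn)-mR(h_\alpha+2),
\qquad
h_\alpha=\sum_\kappa\frac{m_\kappa}m\log\frac m{m_\kappa}.
\label{poles}
\end{equation}

It remains to bound the entropies $h_\alpha$. The concavity of the logarithm
gives
\begin{equation}
h_\alpha-\frac1B\sum_\kappa\frac{m_\kappa}m|\kappa|
\le\log\sum_{\kappa\in\mathbb Z}e^{-|\kappa|/B}\le\log(1+2B)\le\log(3B).
\end{equation}
For every $\bn$ one has
$\sum_{\alpha\in S}|\ord_\alpha u_{\bn}|\le2\deg u_{\bn}\le2Bd$. Summation
over $\alpha$ then gives
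\begin{equation}
\sum_{\alpha\in S}h_\alpha\le\rho\log(3B)+2d .
\label{entropy}
\end{equation}

\subsection{Comparison of zeros and poles}

The orders of $\Delta$ at all points of $F\cup\{\infty\}$ add up to zero.
Also $\sum_{\alpha\in S\cup\{\infty\}}\pi_\alpha(\bn)=\deg u_{\bn}\le Bd$.
Equations (\ref{zeros}), (\ref{infinity}), (\ref{poles}) and (\ref{entropy})
therefore give
\begin{equation}
d\,mR(\log L-2)\le mLBd+mR\left[\rho\log(3B)+2d+2\rho\right].
\end{equation}
Divide by $dmR$, and use $\rho\le d$ and Eq.~(\ref{LB}). The result is
\begin{equation}
\log R\le\left(1+\frac\rho d\right)\log B+7+\log6 .
\end{equation}
Since $7+\log6<9$, Eq.~(\ref{key}) is proved.

\begin{thebibliography}{99}
\bibitem{Wolfram}S. Wolfram, Rev. Mod. Phys. {\bf 55}, 601 (1983).
\bibitem{Martin}O. Martin, A. M. Odlyzko and S. Wolfram,
Commun. Math. Phys. {\bf 93}, 219 (1984).
\bibitem{Stevens}J. G. Stevens, R. E. Rosensweig and A. E. Cerkanowicz,
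J. Stat. Phys. {\bf 73}, 159 (1993).
\bibitem{Tadaki}S. Tadaki, {\it Periodicity of cylindrical linear cellular
automata}, arXiv:patt-sol/9412003 (1994).
\bibitem{Thomas}D. M. Thomas, J. G. Stevens and S. Lettieri,
Rocky Mountain J. Math. {\bf 36}, 1077 (2006).
\bibitem{Gathen}J. von zur Gathen and I. E. Shparlinski,
Appl. Algebra Engrg. Comm. Comput. {\bf 9}, 15 (1998).
\bibitem{Ahmadi}O. Ahmadi, I. E. Shparlinski and J. F. Voloch,
Int. J. Number Theory {\bf 6}, 877 (2010); arXiv:0707.4034.
\bibitem{Popovych}R. Popovych, Finite Fields Appl. {\bf 18}, 700 (2012).
\bibitem{Breuer}F. Breuer and I. E. Shparlinski,
Bull. Aust. Math. Soc. {\bf 102}, 31 (2020); arXiv:1909.04462.
\bibitem{Voloch}J. F. Voloch,
J. Th\'eor. Nombres Bordeaux {\bf 16}, 233 (2004).
\bibitem{Bernstein}D. J. Bernstein,
J. Th\'eor. Nombres Bordeaux {\bf 17}, 721 (2005).
\bibitem{Kurlberg}P. Kurlberg and C. Pomerance,
Acta Arith. {\bf 119}, 149 (2005).
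\bibitem{Bombieri}E. Bombieri and J. Pila, Duke Math. J. {\bf 59}, 337 (1989).
\bibitem{Corvaja}P. Corvaja and U. Zannier,
J. Algebraic Geom. {\bf 17}, 295 (2008);
J. Eur. Math. Soc. {\bf 15}, 1927 (2013).
\bibitem{Brakensiek}J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and
K. Z. Zheng, {\it Algorithmic list decoding of Reed--Solomon codes up to
capacity}, arXiv:2609.08005 (2026).
\bibitem{Jeronimo}F. G. Jeronimo, {\it Algorithmic list decoding at capacity
and optimal proximity gaps for Reed--Solomon codes}, arXiv:2609.05870 (2026).
\bibitem{Smolensky}R. Smolensky, in {\it Proceedings of the 19th Annual ACM
Symposium on Theory of Computing} (ACM, New York, 1987), p.~77.
\end{thebibliography}
\end{document}
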